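\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbf N}
\newcommand{\C}{\mathbf C}
\newcommand{\OO}{\mathbf O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\wh}{\widehat}

\title{\bf Degree divisibility and decomposition numbers\\ in local correspondences of $p$-solvable groups}
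\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a block of a $p$-solvable group, Mart\'inez and Rossi found Alperin--McKay bijections, for ordinary and for Brauer characters, under which the local degree divides the global one. We construct bijections for which, in addition, the global degree divides the degree of the induced local character with quotient $\pm1$ modulo $p$, and which commute with group automorphisms and with Navarro's Galois automorphisms. We prove that they do not increase decomposition numbers if $p=2$, if the Hall $p'$-subgroups are nilpotent, or if the defect groups have sectional rank at most two. This answers a question of Cabrera-Berenguer in these cases. For Brauer characters we also remove the restriction to height zero, by passing to Alperin weights.
\end{abstract}

\section*{Introduction}

Fix a prime $p$ and a $p$-block $B$ of a finite group $G$ with defect group $D$. The Alperin--McKay Conjecture predicts that the set $\Irr_0(B)$ of characters of height zero has the same size as $\Irr_0(b)$, where $b$ is the Brauer correspondent of $B$ in $\N_G(D)$. This is known for $p$-solvable groups, and there one can ask how much information a bijection is able to carry.

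Turull \cite{Tur07} found McKay bijections for solvable groups under which the local degree divides the global degree. Rizo \cite{Riz19} treated $p$-solvable groups, subject to a property of the Glauberman correspondence that Geck \cite{Gec20} then established. Mart\'inez and Rossi \cite[Theorem A]{MR} obtained the version for blocks, both for $\Irr_0(B)$ and for the set $\IBr_0(B)$ of Brauer characters of height zero. Divisibility fails in $A_5$, and for arbitrary groups Giannelli \cite{Gia} conjectures an inequality instead (see also \cite{HMN}).

Our first result strengthens the theorem of Mart\'inez and Rossi. If $H\le G$ and $\chi$, $\psi$ are ordinary or Brauer characters of $G$ and $H$ respectively, we write $\chi\succeq\psi$ when
\[\psi(1)\ \text{ divides }\ \chi(1),\quad\text{and}\quad \rho(\chi,\psi):=\frac{|G:H|\,\psi(1)}{\chi(1)}\ \text{ is an integer congruent to }\pm1\text{ modulo }p.\]
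Following Navarro \cite{Nav04}, let $\cH$ be the group of Galois automorphisms of $\mathbb Q(e^{2\pi i/|G|})$ that act on the $p'$-roots of unity as $\xi\mapsto\xi^{p^n}$ for some $n\geq0$.

\begin{thml}\label{A}
Let $B$ be a $p$-block of a finite $p$-solvable group $G$, with defect group $D$ and Brauer correspondent $b$ in $N=\N_G(D)$. There are bijections
\[\Omega:\Irr_0(B)\to\Irr_0(b)\qquad\text{and}\qquad\Psi:\IBr_0(B)\to\IBr_0(b)\]
with the following properties, for all $\chi\in\Irr_0(B)$ and $\varphi\in\IBr_0(B)$.
\begin{enumerate}
\item $\chi\succeq\Omega(\chi)$ and $\varphi\succeq\Psi(\varphi)$.
\item $\Omega$ and $\Psi$ commute with the stabiliser of $(B,D)$ in $\Aut(G)\times\cH$.
\item If $D\le\ker\varphi$, then $\Psi(\varphi)=\varphi_N$ and $d_{\chi\varphi}=d_{\Omega(\chi)\Psi(\varphi)}$.
\end{enumerate}
\end{thml}

Several of these properties were known separately. The congruence in (i) is that of Isaacs and Navarro \cite{IN02}. Turull \cite{Tur13} proved it for $p$-solvable groups together with the Galois refinement, and he also controls local Schur indices, which we do not consider. Equivariance under automorphisms follows from \cite{NS14}. Cabrera-Berenguer \cite{Cab} constructed a McKay bijection satisfying (iii) for linear $\varphi$. Here one pair of bijections has all the properties at once.

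The main reason for our construction is that it is explicit enough to control the other decomposition numbers. Mart\'inez and Rossi asked whether $d_{\chi\varphi}=d_{\Omega(\chi)\Psi(\varphi)}$ can be achieved for all $\chi$ and $\varphi$. Cabrera-Berenguer \cite{Cab} observed that it cannot, for $p=3$ and a solvable group of order $216$. He raised the question of whether an inequality can be achieved in $p$-solvable groups. We prove that it can in three situations.

\begin{thml}\label{B}
In the setting of Theorem \ref{A}, assume one of the following:
\begin{enumerate}
\item $p=2$;
\item the Hall $p'$-subgroups of $G$ are nilpotent (for instance, $|G|=p^aq^c$);
\item every elementary abelian section of $D$ has order at most $p^2$.
\end{enumerate}
Then the bijections of Theorem \ref{A} can be chosen so that, in addition,
\[d_{\chi\varphi}\ \ge\ d_{\Omega(\chi)\Psi(\varphi)}\qquad\text{for all }\chi\in\Irr_0(B)\text{ and }\varphi\in\IBr_0(B).\]
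\end{thml}

Thus the question is settled for $p=2$. For odd $p$ we do not settle it in general, but we reduce it to a question about certain explicit modules (Question \ref{que}). The inequality fails without $p$-solvability, for example in $M_{24}$ for $p=2$ \cite{Cab}.

Finally, we treat Brauer characters of all heights. A \emph{weight} of $G$ is a pair $(P,\psi)$, where $P$ is a $p$-subgroup and $\psi\in\IBr(\N_G(P))$ has defect zero as a character of $\N_G(P)/P$. It belongs to $B$ if the block of $\psi$ induces $B$.

\begin{thml}\label{C}
Let $G$ be a finite $p$-solvable group. There is an $\Aut(G)\times\cH$-equivariant and block-preserving bijection from $\IBr(G)$ onto the set of conjugacy classes of weights of $G$ such that $\varphi\succeq\psi$ whenever $\varphi$ is mapped to the class of $(P,\psi)$.
\end{thml}

The Brauer characters of height zero in $B$ correspond to the weights with $P$ conjugate to $D$, so Theorem \ref{C} contains the modular half of \cite[Theorem A]{MR}. It also improves a recent theorem of Huang and Li \cite[Theorem 1.5]{HL}. Building on Turull \cite{Tur14}, they obtain the congruence and Galois equivariance together with the inequality $\psi(1)\le\varphi(1)$.

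Section \ref{s1} contains preliminaries and an explicit form of the correspondence above the Glauberman correspondence. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. The classification of finite simple groups enters through Geck's theorem and through a theorem of Puig recalled below.

\section{Preliminary results}\label{s1}

Our notation follows \cite{Isa76} and \cite{Nav98}. Let $k=\overline{\mathbb F}_p$. We identify simple $kG$-modules with their Brauer characters, so that $\cH$ acts on them by Frobenius twists. We write $(\beta:\varphi)$ for the multiplicity of $\varphi\in\IBr(G)$ in a Brauer character $\beta$, and $L^\vee$ for the dual of a module $L$. The central idempotent over $k$ attached to a block $B$, or to an irreducible character $\theta$ of a $p'$-group, is denoted by $e_B$ or $e_\theta$.

Let a $p$-group $P$ act on a $p'$-group $K$ and fix $\theta\in\Irr(K)$. The Glauberman correspondent $f_P(\theta)\in\Irr(\C_K(P))$ satisfies $\Br_P(e_\theta)=e_{f_P(\theta)}$, where $\Br_P$ is the Brauer homomorphism. If $Q\unlhd P$, then $f_P=f_{P/Q}\circ f_Q$.

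The quantity $\rho$ is multiplicative along chains of subgroups, so the relation $\succeq$ is transitive. We shall use the following result of Navarro \cite[Proposition 1.4]{MR}: if $G$ is $p$-solvable, $U\le G$ and $P\in\Syl_p(U)$, then $|U:\N_U(P)|$ divides $|G:\N_G(P)|$. Equivalently,
\begin{equation}\label{nav}
|\N_G(P):\N_U(P)|\ \text{ divides }\ |G:U|.
\end{equation}

\begin{lem}\label{succ}
\begin{enumerate}
\item If a $p$-group $P$ acts on a $p'$-group $K$ and fixes $\theta\in\Irr(K)$, then $\theta\succeq f_P(\theta)$.
\item Let $G$ be $p$-solvable, $U\le G$ and $P\in\Syl_p(U)$. If $\chi\succeq\psi$ for characters $\chi$ of $U$ and $\psi$ of $\N_U(P)$, then $\chi^G\succeq\psi^{\N_G(P)}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we may assume by transitivity that $P=\langle x\rangle$ has order $p$. Put $C=\C_K(P)$ and $\theta^*=f_P(\theta)$. That $\theta^*(1)$ divides $\theta(1)$ is Geck's theorem \cite{Gec20}. Some extension of $\theta$ to $KP$ takes the value $\pm\theta^*(1)$ at $x$ \cite[Theorem 13.6]{Isa76}. Its central character takes the value $\pm|K:C|\theta^*(1)/\theta(1)$ on the class sum of $x$, so this number is an integer. The congruence follows from $|K:C|\equiv1$ and $\theta(1)\equiv\pm\theta^*(1)$ modulo $p$.

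In (ii) we have $\rho(\chi^G,\psi^{\N_G(P)})=\rho(\chi,\psi)$, and the divisibility follows from \eqref{nav}.
\end{proof}

\begin{lem}\label{fong}
Let $G$ be $p$-solvable with Hall $p'$-subgroup $L$, and let $\varphi\in\IBr_{p'}(G)$. Then $(\beta:\varphi)=[\beta_L,\varphi_L]$ for every Brauer character $\beta$ of $G$. If $U\le G$ has $p'$-index and $\alpha\in\IBr_{p'}(U)$, then $(\alpha^G:\varphi)=(\varphi_U:\alpha)$.
\end{lem}

\begin{proof}
The projective character $(\varphi_L)^G$ contains $\Phi_\varphi$. Both have degree $|G|_p\varphi(1)$ by Fong's dimension formula \cite[Corollary 10.14]{Nav98}, so they are equal. This gives the first claim. For the second, choose $L$ so that $L\cap U$ is a Hall $p'$-subgroup of $U$. As $G=UL$, both sides equal $[\alpha_{L\cap U},\varphi_{L\cap U}]$.
\end{proof}

For $p$-solvable $G$, every $\alpha\in\IBr_{p'}(G)$ has a unique $p'$-special lift $\wh\alpha\in\Irr(G)$, and every $p'$-special character arises in this way (see \cite{Isa18}). The following parametrisation is due to Isaacs and Navarro \cite[Section 3]{IN01}.

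\begin{thm}\label{IN}
Let $G$ be $p$-solvable and $P\in\Syl_p(G)$. For each linear $\lambda\in\Irr(P)$ there is a unique largest subgroup $G(\lambda)\ge P$ to which $\lambda$ extends. Let $\wh\lambda$ be the unique extension to $G(\lambda)$ of $p$-power order. Then $(\lambda,\alpha)\mapsto(\wh\lambda\wh\alpha)^G$ induces a bijection from the $\N_G(P)$-classes of pairs $(\lambda,\alpha)$ with $\alpha\in\IBr_{p'}(G(\lambda))$ onto $\Irr_{p'}(G)$.
\end{thm}

Next we recall some facts on endo-permutation modules (see \cite{Dad78} and \cite{The07}). Let $Q$ be an elementary abelian $p$-group. The Brauer quotient $L(Q)$ of a $kQ$-module $L$ is $L^Q$ modulo the transfers from proper subgroups. On permutation modules it commutes naturally with tensor products and duals, and direct summands of permutation modules are permutation modules. A module $X$ is \emph{capped endo-permutation} if $\End_k(X)$ is a permutation module and $\End_k(X)(Q)\ne0$. Two such modules $X$, $X'$ have the same class in the Dade group of $Q$ if and only if $X'\otimes X^\vee$ is a permutation module.

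For a maximal subgroup $R$ of $Q$, let $\Delta_R$ be the augmentation ideal of $k[Q/R]$. For a set $I$ of maximal subgroups put
\[V_I=\bigotimes_{R\in I}\Delta_R .\]
Then $V_I$ is defined over $\mathbb F_p$, it is endo-permutation, and $\End_k(V_I)(Q)\cong k$. An automorphism $h$ of $Q$ induces a map $V_I\to V_{h(I)}$, which permutes the tensor factors without signs. These maps are compatible with composition. We need two deep results.
\begin{itemize}
\item (Dade \cite{Dad78}.) The torsion subgroup of the Dade group of $Q$ is trivial if $p=2$. If $p$ is odd, it is an elementary abelian $2$-group with the classes of the $\Delta_R$ as a basis.
\item (Puig; see \cite{BK06} and \cite{The07}.) The sources of the simple modules of a $p$-nilpotent group are endo-permutation modules of finite order in the Dade group.
\end{itemize}

For the rest of this section, $K$ is a normal $p'$-subgroup of $G$ and $Q$ is an elementary abelian $p$-subgroup with $KQ\unlhd G$. We put $H=\N_G(Q)$ and $C=\C_K(Q)$, so that $G=KH$ and $H\cap KQ=C\times Q$.

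Let $\theta\in\Irr(K)$ be $Q$-invariant and write $\theta^*=f_Q(\theta)$. There is a unique simple $k[KQ]$-module $X_\theta$ over $\theta$, and $\End_k(X_\theta)\cong kKe_\theta$ as $Q$-algebras. Hence $X_\theta$ is a capped endo-permutation $kQ$-module with $\End_k(X_\theta)(Q)\cong kCe_{\theta^*}$. By the two results above, its class is that of
\[V_\theta:=V_{I(\theta)}\]
for a set $I(\theta)$, which is unique for odd $p$ and which we take to be empty for $p=2$.

Let $\cC(G)$ be the class of $kG$-modules whose restriction to $KQ$ is a direct sum of modules $X_\theta$. A simple module is in $\cC(G)$ exactly when it lies over a $Q$-invariant $\theta$. For $Y\in\cC(G)$ define
\[TY=\bigoplus_\theta\,(e_\theta Y\otimes V_\theta^\vee)(Q),\]
where $\theta$ runs over the $Q$-invariant characters in $\Irr(K)$. An element $h\in H$ acts on $TY$ through its action on $Y$ and through the maps on the modules $V_I$ induced by conjugation by $h$. Thus $TY$ is a $kH$-module, and $T$ commutes with restriction to subgroups containing $KQ$.

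The existence of a bijection as in (i) below goes back to Dade \cite{Dad80}, Puig \cite{Pui86} and Turull \cite{Tur08}, and $T$ is an instance of Dade's deflation. What we need is the particular choice of the modules $V_\theta$.

\begin{pro}\label{T}
\begin{enumerate}
\item $T$ induces a bijection from the simple modules in $\cC(G)$ onto $\IBr(H/Q)$. If $Y$ lies over $\theta$, then $TY$ lies over $\theta^*$ and $\dim Y/\dim TY=\theta(1)/\theta^*(1)$. In particular $Y\succeq TY$.
\item Let $e$ be a central idempotent of $kG$ acting as the identity on $Y$, and let $\bar e$ be the image of $\Br_Q(e)$ in $k[H/Q]$. Then $\bar e$ acts as the identity on $TY$. If $Q\le P\le H$ is a $p$-subgroup, then $\Br_{P/Q}(\bar e)$ is the image of $\Br_P(e)$.
\item $T$ commutes with $\cH$ and with isomorphisms of triples $(G,K,Q)$.
\item If $Q$ acts trivially on $Y$, then $TY=Y_H$.
\end{enumerate}
\end{pro}

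\begin{proof}
(i) The $G$-orbit of a $Q$-invariant $\theta$ is an $H$-orbit, and $H_\theta$ is the stabiliser of $\theta^*$ in $H$. If $Y$ is simple and lies over $\theta$, then $Y$ is induced from the $kG_\theta$-module $e_\theta Y$, and $TY$ is induced from the $kH_\theta$-module $T(e_\theta Y)$. Since $|G:G_\theta|=|H:H_\theta|$, the Clifford correspondence lets us assume that $\theta$ is $G$-invariant.

As $X_\theta\otimes V_\theta^\vee$ is a permutation $kQ$-module,
\[\End_k(TX_\theta)\cong\End_k(X_\theta)(Q)\otimes\End_k(V_\theta^\vee)(Q)\cong kCe_{\theta^*}.\]
So $TX_\theta$ is the simple $kC$-module affording $\theta^*$. The $p$-group $Q$ commutes with $C$ and therefore acts trivially on it.

Extend $X_\theta$ to a projective representation of $G$ whose factor set comes from $G/KQ\cong H/CQ$. This makes $TX_\theta$ a projective representation of $H$ with the same factor set. The simple $kG$-modules over $\theta$ are the modules $X_\theta\otimes Z$, where $Z$ runs over the irreducible projective representations of $G/KQ$ with the inverse factor set. Likewise, the simple $kH$-modules over $\theta^*$ are the modules $TX_\theta\otimes Z$. Since $T(X_\theta\otimes Z)=TX_\theta\otimes Z$, we get the bijection and the degree formula. Finally $|G:H|=|K:C|$, so Lemma \ref{succ}(i) gives $Y\succeq TY$.

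(ii) The algebra $(kG_\theta)^Q$ acts on $(e_\theta Y\otimes V_\theta^\vee)(Q)$ through the first tensor factor, and this action factors through $\Br_Q$. The resulting action of $\C_{G_\theta}(Q)$ agrees with that of $H$, because $\C_G(Q)$ acts trivially on $V_\theta$ by conjugation. Applying this to $ee_\theta\in(kG_\theta)^Q$ gives the first claim. For the second, consider a coset $hQ$ fixed by $P$. The coefficients of $e$ are constant on $P$-orbits, so their sum over $hQ$ equals their sum over the $P$-fixed elements of $hQ$.

(iii) The definition involves no choices, and the $V_I$ are defined over $\mathbb F_p$.

(iv) In this case $V_\theta=k$ for every $\theta$ under $Y$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s2}

Call a series $1=G_0\le G_1\le\dots\le G_{2m+1}=G$ of normal subgroups \emph{admissible} if the factors $G_{2i+1}/G_{2i}$ are $p'$-groups and the factors $G_{2i}/G_{2i-1}$ are elementary abelian $p$-groups. Every $p$-solvable group has an admissible series of characteristic subgroups. A subgroup of $G$ is always given the series obtained by intersection. We begin with Brauer characters of $p'$-degree.

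\begin{pro}\label{sharp}
Let $G$ have an admissible series, and let $P\in\Syl_p(G)$ and $N=\N_G(P)$. There is a bijection $\IBr_{p'}(G)\to\IBr(N)$, $\varphi\mapsto\varphi^\sharp$, such that:
\begin{enumerate}
\item $\varphi\succeq\varphi^\sharp$;
\item if a central idempotent $e$ of $kG$ acts as the identity on $\varphi$, then $\Br_P(e)$ acts as the identity on $\varphi^\sharp$;
\item $\sharp$ commutes with $\cH$ and with isomorphisms respecting the series and the Sylow subgroups;
\item $\varphi^\sharp=\varphi_N$ if $P\le\ker\varphi$.
\end{enumerate}
\end{pro}

\begin{proof}
If $m=0$, take the identity. Otherwise let $K=G_1$, $Q=P\cap G_2$ and $H=\N_G(Q)\ge N$. Each $\varphi\in\IBr_{p'}(G)$ lies over a $P$-invariant character of $K$. By Proposition \ref{T}(i), $T$ restricts to a bijection $\IBr_{p'}(G)\to\IBr_{p'}(H/Q)$. The group $H/Q$ has the shorter admissible series
\[1\le(H\cap G_3)/Q\le\dots\le(H\cap G_{2m+1})/Q,\]
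and we define $\varphi^\sharp=(T\varphi)^\sharp$ recursively. Each property follows by induction from the corresponding part of Proposition \ref{T}.
\end{proof}

Next we deal with the blocks to which Fong's theorem applies.

\begin{lem}\label{max}
Fix an admissible series of $G$, and suppose that $B$ covers a $G$-invariant $\nu\in\Irr(\OO_{p'}(G))$. Then $D\in\Syl_p(G)$, and
\[\Psi(\varphi)=\varphi^\sharp,\qquad \Omega\big((\wh\lambda\wh\alpha)^G\big)=(\wh\lambda_{N_\lambda}\,\wh{\alpha^\sharp})^N\]
define bijections satisfying parts {\rm(i)} and {\rm(iii)} of Theorem \ref{A}. They commute with $\cH$ and with isomorphisms respecting the series, the block and its defect group. If $\chi=(\wh\lambda\wh\alpha)^G$, then
\begin{equation}\label{dec}
d_{\chi\varphi}=(\varphi_{G(\lambda)}:\alpha)\qquad\text{and}\qquad d_{\Omega(\chi)\Psi(\varphi)}=\big((\varphi^\sharp)_{N_\lambda}:\alpha^\sharp\big).
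\end{equation}
\end{lem}

\begin{proof}
By Fong's theorem \cite[Theorem 10.20]{Nav98}, $D$ is a Sylow subgroup and $e_B=e_\nu$. Hence $e_b=\Br_D(e_\nu)=e_{f_D(\nu)}$, and height zero means $p'$-degree. Proposition \ref{sharp}(ii), applied to $e_\nu$ and $1-e_\nu$, shows that $\Psi$ is a bijection $\IBr_0(B)\to\IBr_0(b)$.

A linear character $\lambda$ of $D$ extends to $N_\lambda$, so $N\cap G(\lambda)=N_\lambda=N(\lambda)$. By Theorem \ref{IN} for $G$ and for $N$, and Proposition \ref{sharp} for the groups $G(\lambda)$, our formula defines a bijection $\Irr_{p'}(G)\to\Irr_{p'}(N)$. The group $\OO_{p'}(G)$ lies in $G(\lambda)$ and in the kernel of $\wh\lambda$. So $\chi$ lies over $\nu$ if and only if $\alpha$ does. This holds if and only if $\alpha^\sharp$, or equivalently $\Omega(\chi)$, lies over $f_D(\nu)$. Thus $\Omega$ maps $\Irr_0(B)$ onto $\Irr_0(b)$.

The relation $\chi\succeq\Omega(\chi)$ follows from $\alpha\succeq\alpha^\sharp$ and Lemma \ref{succ}(ii). Equivariance follows from Proposition \ref{sharp}(iii) and the uniqueness of $G(\lambda)$, $\wh\lambda$ and $\wh\alpha$.

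On $p$-regular elements, $\chi$ restricts to $\alpha^G$ and $\Omega(\chi)$ restricts to $(\alpha^\sharp)^N$. So \eqref{dec} follows from Lemma \ref{fong}. Finally, suppose that $D\le\ker\varphi$. Every irreducible constituent $\beta$ of $\varphi_{G(\lambda)}$ then has $p'$-degree and satisfies $\beta^\sharp=\beta_{N_\lambda}$, and also $\varphi^\sharp=\varphi_N$. As $\sharp$ is injective, the two numbers in \eqref{dec} agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We define $\Omega$ and $\Psi$ by induction on $|G|$ for every choice of $G$, admissible series, $B$ and $D$, in such a way that they commute with $\cH$ and with isomorphisms of these data. Taking a series of characteristic subgroups then gives (ii).

In the situation of Lemma \ref{max} we use the bijections defined there. Otherwise we follow the reduction in \cite[Proposition 1.3]{MR}. Choose $\vartheta\in\Irr(\OO_{p'}(G))$ under $B$ such that the Fong--Reynolds correspondent $B_\vartheta$ of $B$ in $G_\vartheta<G$ has defect group $D$. Such a $\vartheta$ is unique up to $N$-conjugacy. Let $b_\vartheta$ be the Brauer correspondent of $B_\vartheta$ in $N_\vartheta$. Since
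\[e_be_{f_D(\vartheta)}=\Br_D(e_Be_\vartheta)=\Br_D(e_{B_\vartheta})=e_{b_\vartheta},\]
it is the Fong--Reynolds correspondent of $b$ over $f_D(\vartheta)$. By \cite[Theorem 9.14]{Nav98}, induction gives bijections from the ordinary and Brauer characters of $B_\vartheta$ and $b_\vartheta$ to those of $B$ and $b$. They preserve heights and decomposition numbers. With $\Omega_\vartheta$ and $\Psi_\vartheta$ the bijections for $B_\vartheta$, put
\[\Omega(\chi^G)=\Omega_\vartheta(\chi)^N,\qquad\Psi(\varphi^G)=\Psi_\vartheta(\varphi)^N .\]
By the inductive equivariance, these maps do not depend on $\vartheta$ and are again equivariant.

The recursion ends at a subgroup $U$ with $D\in\Syl_p(U)$ and a block of $U$ as in Lemma \ref{max}. The maps $\Omega$ and $\Psi$ arise from the bijections for that block by induction from $U$ and $\N_U(D)$. So (i) follows from Lemma \ref{succ}(ii).

For (iii), let $\varphi=\varphi_0^G$ with $\varphi_0\in\IBr_0(U)$ in that block, and suppose that $D\le M:=\ker\varphi$. Then $M\le\ker\varphi_0$, and the equality of decomposition numbers follows from Lemma \ref{max}. Moreover $D\le M\le U$ gives $D\in\Syl_p(M)$, so $G=MN=UN$. By Mackey's formula, $\varphi_N=((\varphi_0)_{\N_U(D)})^N=\Psi(\varphi)$.
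\end{proof}

\section{Proof of Theorem \ref{B}}\label{s3}

By \eqref{dec}, we have to compare multiplicities in restrictions to subgroups. We do this one application of $T$ at a time.

In the next two lemmas, $Q$ is an elementary abelian $p$-group, $E$ is a $p'$-group acting on $Q$, and $\Gamma=Q\rtimes E$. We fix disjoint $E$-stable sets $I$ and $J$ of maximal subgroups of $Q$ and consider the $k\Gamma$-module
\[V=V_I\otimes V_J^\vee=\bigotimes_{R} V^{(R)},\]
where $V^{(R)}$ is $\Delta_R$ for $R\in I$, is $\Delta_R^\vee$ for $R\in J$, and is $k$ otherwise. The elements $x-1$, for $1\ne x\in Q/R$, form a basis of $\Delta_R$. Hence $V$ is a permutation module for $E$.

Since $\End_k(V)(Q)\cong k$, exactly one term in a decomposition of $V_Q$ into indecomposable modules has vertex $Q$. As $Q$ is normal of $p'$-index, the indecomposable $kQ$-summands of an indecomposable $k\Gamma$-module are conjugate. So there is a decomposition $V=W\oplus V'$ of $k\Gamma$-modules in which $W_Q$ is that term. We call $W$ the \emph{cap} of $V$.

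\begin{lem}\label{eval}
Let $M$ be a $kQ$-module such that $M\otimes V^\vee=\Hom_k(V,M)$ is a permutation module, and put $M^*=(M\otimes V^\vee)(Q)$. Let $F$ be a subspace of $\Hom_{kQ}(V,M)$ that maps injectively into $M^*$, and let $0\ne v\in W$. Then $f\mapsto f(v)$ is injective on $F$.

In particular, if $M$ is a $k\Gamma$-module and $W^E\ne0$, then $M^*$ is isomorphic to a $kE$-submodule of $M$.
\end{lem}

\begin{proof}
Let $0\ne f\in F$. The Brauer quotient commutes with duality, so there is $g\in\Hom_{kQ}(M,V)$ such that $gf$ has nonzero trace. Then $gf$ is not a sum of transfers from proper subgroups. Since $\End_k(V)(Q)=\End_k(W)(Q)\cong k$, the component of $gf$ in the local ring $\End_{kQ}(W)$ is invertible. Hence $f$ is injective on $W$, and $f(v)\neq0$.

For the last claim take $v\in W^E$, and use Maschke's theorem to choose an $E$-stable $F$ mapping isomorphically onto $M^*$.
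\end{proof}

\begin{lem}\label{two}
If $p$ is odd and $|Q|\le p^2$, then $W^E\ne0$.
\end{lem}

\begin{proof}
We may assume that $E\le\Aut(Q)$. Put $A=I\cup J$ and $n=|A|$. If $n\le2$, then $V$ is an outer tensor product of indecomposable modules, so $W=V$ is a permutation module for $E$. Assume that $n\ge3$. Then $|Q|=p^2$, and we call the maximal subgroups of $Q$ lines.

The restriction of $V$ to a line $R$ has at most $p-1$ non-free indecomposable summands. A $kQ$-summand with vertex $R$ would be induced from $R$ and would contribute at least $p$ of them. Hence $V'$ is projective.

The construction of $V$ also gives a lattice $\wh V$ over a large complete discrete valuation ring of characteristic $0$ with residue field $k$. Projective summands lift, so $\wh V=\wh W\oplus\wh V'$ with $\wh V'$ projective. Let $\nu$ and $\mu$ be the characters of $\wh V$ and $\wh W$. For $\lambda\in\Irr(Q)$, let $\nu_\lambda$ and $\mu_\lambda$ be the characters of $E_\lambda$ on the $\lambda$-eigenspaces. It suffices to find $\lambda$ with $[\mu_\lambda,1]>0$. Since $\nu-\mu$ is induced from $E$, we have
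\[\mu_\lambda-\mu_1=\nu_\lambda-\nu_1\qquad\text{on }E_\lambda .\]

Let $\lambda\ne1$ have kernel $R$. The group $E_\lambda$ acts trivially on $Q/R$ and faithfully on $R$. It is therefore cyclic, say of order $e$, and it depends only on $R$. If $e>1$, it fixes pointwise a unique line $F(R)\ne R$, and it permutes freely the lines other than $R$ and $F(R)$.

\medskip\noindent\emph{Case 1: $n$ is even.} If possible, choose $R\notin A$. Put $\delta=1$ if $R\in A$, and $\delta=0$ otherwise. For $1\ne u\in Q$, the value $\nu(u)$ is $1-p$ if $\langle u\rangle\in A$, and is $1$ otherwise. Therefore
\[\nu_\lambda(1)-\nu_1(1)=p^{-2}\sum_{u\in Q}(\bar\lambda(u)-1)\nu(u)=-p^{-1}\big((n-\delta)(1-p)+p-(n-\delta)\big)=n-1-\delta .\]

Now let $1\ne g\in E_\lambda$ and $1\ne u\in F(R)$. The value $\nu(ug)$ is a product over the $\langle g\rangle$-orbits on $A$. The orbit $\{F(R)\}$, if present, contributes $0$. Every other orbit contributes the trace of a nontrivial translation on some $\wh\Delta_{R'}$ or its dual, which is $-1$. In particular $\nu(ug)$ does not depend on $u$. For $r\in R$ and $x\in F(R)$ the elements $xrg$ and $xg$ are conjugate, so
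\[\nu_\lambda(g)-\nu_1(g)=p^{-1}\sum_{x\in F(R)}(\bar\lambda(x)-1)\nu(xg)=-\nu(ug).\]

Let $s$ be the sum of the values of $\nu_\lambda-\nu_1$ on $E_\lambda$. If $e=1$ or $F(R)\in A$, then $s=n-1-\delta>0$. Otherwise some line is not in $A$, so $\delta=0$ and $E_\lambda$ acts freely on $A$. Then $s\ge(n-1)-(e-1)\ge0$. If $n=e$, the first inequality is strict, since a generator $g$ has $\nu(ug)=-1$. So $s>0$ in all cases, and $[\mu_\lambda,1]\ge s/e>0$.

\medskip\noindent\emph{Case 2: $n$ is odd.} Suppose that $F(R)$ is defined and lies in $A$ for every $R\in A$. A generator of the cyclic group attached to $R$ stabilises $F(R)$, and hence $F(F(R))$. Its only stable lines are $R$ and $F(R)$, so $F(F(R))=R$. Thus $F$ is a fixed-point-free involution of $A$, which is impossible. We can therefore choose $R\in A$ such that $E_\lambda=\langle g\rangle$ acts freely on $A\setminus\{R\}$, say with $t$ orbits. Let $F\ne R$ be a line fixed pointwise by $g$.

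Write $V=V^{(R)}\otimes V''$. On restriction to $R$, each factor $V^{(R')}$ of $V''$ is a Heller translate of $k$. The sequence $0\to\Delta_{R'}\to k[Q/R']\to k\to0$, or its dual, gives a canonical class $x_{R'}\in\wh H^{\pm1}(R,V^{(R')})$ in Tate cohomology. The cup product $x$ of these classes generates $\wh H^d(R,V'')$, where $d=|I\setminus\{R\}|-|J\setminus\{R\}|$ is even. The element $g$ permutes the $x_{R'}$, so $gx=\sgn(g)x$, where $\sgn(g)=(-1)^{(e-1)t}$ is its sign on $A\setminus\{R\}$.

As a module for $R\langle g\rangle$, the module $V''$ is the sum of a one-dimensional module $\eta$ and a projective module. Let $\zeta$ be the eigenvalue of $g$ on $R$, which has order $e$. Then $g$ acts on $\wh H^d(R,V'')$ by $\eta(g)\zeta^{-d/2}$, so
\[\eta(g)=\sgn(g)\,\zeta^{d/2}.\]
Write $d=ed'$, so that $d'\equiv t\pmod 2$. If $e$ is odd, then $t$ is even and both factors are $1$. If $e$ is even, both are $(-1)^t$. Hence $\eta(g)=1$.

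It follows that $\wh H^0(R,W)=\wh H^0(R,V)\cong V^{(R)}$. On this module $g$ acts trivially and $F$ does not. Since $n-1$ is even, $\wh V$ is a permutation lattice for $R$, and so is its summand $\wh W$. Hence $\wh W^R$ maps onto $W^R$, and so onto $\wh H^0(R,W)$. Therefore $F$ acts nontrivially on the $g$-fixed part of $\wh W^R$. This means that $[\mu_{\lambda'},1]>0$ for some $\lambda'$ with kernel $R$.
\end{proof}

We return to the setting of Proposition \ref{T}. The next result is the key step.

\begin{pro}\label{key}
Let $E$ be a $p'$-subgroup of $\N_G(Q)$, and let $K_1$ be a $QE$-invariant subgroup of $K$ with $C_1:=\C_{K_1}(Q)\le E$. Let $Y\in\cC(KQE)$ and $Z\in\cC(K_1QE)$, where $\cC(K_1QE)$ and $TZ$ are defined with respect to $(K_1,Q)$. If $p=2$, or $|Q|\le p^2$, or $K$ is nilpotent, then
\begin{equation}\label{ineq}
\dim\Hom_{K_1E}(Z,Y)\ \ge\ \dim\Hom_E(TZ,TY).
\end{equation}
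\end{pro}

\begin{proof}
\emph{Step 1: reduction to an embedding.} For $Q$-invariant $\alpha\in\Irr(K_1)$ and $\theta\in\Irr(K)$, put
\[M=\Hom_{K_1}(e_\alpha Z,e_\theta Y),\qquad M^*=\Hom_{C_1}(e_{\alpha^*}TZ,e_{\theta^*}TY).\]
These are modules for the stabiliser $E_0$ of $(\alpha,\theta)$ in $E$, and $M$ is a module for $Q\rtimes E_0$. The two sides of \eqref{ineq} are the sums of $\dim M^{E_0}$ and of $\dim(M^*)^{E_0}$ over the $E$-orbits of pairs $(\alpha,\theta)$. So it suffices to embed $M^*$ in $M$ as a $kE_0$-module.

The module $L=\Hom_k(e_\alpha Z\otimes V_\alpha^\vee,\,e_\theta Y\otimes V_\theta^\vee)$ is a permutation module for $Q$, and $M^*=L(Q)^{C_1}$. Let $K_1$ act on $L$ through $Z$ and $Y$. The image under $\Br_Q$ of the principal idempotent of $kK_1$ is that of $kC_1$. Hence
\[M^*\cong(L^{K_1})(Q)=(M\otimes V_\alpha\otimes V_\theta^\vee)(Q)\]
as $kE_0$-modules. Put $I=I(\theta)\setminus I(\alpha)$, $J=I(\alpha)\setminus I(\theta)$ and $V=V_I\otimes V_J^\vee$. Then $V_\alpha\otimes V_\theta^\vee\cong V^\vee\otimes\End_k(V_{I(\alpha)\cap I(\theta)})$. The last factor has $k$ as a summand and has Brauer quotient $k$. So $M\otimes V^\vee$ is a permutation $kQ$-module, and
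\[M^*\cong(M\otimes V^\vee)(Q).\]
If $p=2$, then $V=k$ and Lemma \ref{eval} gives the embedding. If $p$ is odd and $|Q|\le p^2$, it is given by Lemmas \ref{eval} and \ref{two}. From now on $p$ is odd.

\medskip\noindent\emph{Step 2: the case where $K_1\unlhd K$ and $K/K_1$ is abelian.} We may assume that $M^*\ne0$. Let $\cA$ be the centraliser of $K_1$ in $kK_\alpha e_\alpha$. It is a twisted group algebra of $A=K_\alpha/K_1$. It acts on $M$ compatibly with the action of $QE_0$. By Clifford theory, $M$ is a direct sum of copies of the simple $\cA$-module $\Hom_{K_1}(X_\alpha,X_\theta)$, and this decomposition respects the action of $Q$.

By coprime action, $A=\C_A(Q)\times\prod_RA_R$, where $A_R=[\C_A(R),Q]$ and $R$ runs over the maximal subgroups of $Q$. Commutators in $\cA$ define a $Q$-invariant pairing on $A$. Distinct factors of $A$ are orthogonal, because $R'$ centralises $A_{R'}$ and $\C_A(Q)$, while $[A_R,R']=A_R$ for $R\ne R'$ and $[A_R,Q]=A_R$. So the corresponding subalgebras of $\cA$ commute.

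Their images in $\End_k(M)$ are semisimple and generate a simple algebra, so they are full matrix algebras. Let $S_R$ be the image belonging to $A_R$, and let $S_0$ be the centraliser of all the $S_R$. Then
\[\End_k(M)=S_0\otimes\bigotimes_RS_R .\]
A $p$-group acts trivially on every one-dimensional homogeneous component of $\cA$ that it stabilises. Hence $R$ acts trivially on $S_R$, and $Q$ acts trivially on $S_0$. Moreover $S_R$ is a permutation $kQ$-module, being a direct factor of a twisted group algebra of $A_R$.

An action of a $p$-group on a matrix algebra over $k$ lifts uniquely to the simple module. Thus $M=M_0\otimes\bigotimes_RM_R$, where $Q$ acts trivially on $M_0$ and $M_R$ is an endo-permutation $k[Q/R]$-module. Each $M_R$ is capped, since $M^*\ne0$. Each $g\in E_0$ acts as a tensor product of maps $M_0\to M_0$ and $M_R\to M_{g(R)}$, which are determined up to scalars. The modules $M$ and $V$ have the same class in the Dade group. By Dade's theorem, $M_R$ and $V^{(R)}$ have the same class for every $R$. Hence
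\[M^*\cong M_0\otimes\bigotimes_R(M_R\otimes V^{(R)\vee})(Q).\]

Take one $R$ in each $E_0$-orbit. By Maschke's theorem, choose a subspace $F_R$ of $\Hom_{kQ}(V^{(R)},M_R)$ that maps isomorphically onto the Brauer quotient and is stable under the projective action of the stabiliser of $R$. Also choose a nonzero vector $v_R\in V^{(R)}$ fixed by this stabiliser. Transport these choices along the orbit.

Then $F=M_0\otimes\bigotimes_RF_R$ is a $kE_0$-submodule of $\Hom_{kQ}(V,M)$ isomorphic to $M^*$, and $v=\bigotimes_Rv_R$ is fixed by $E_0$. Each $V^{(R)}$ is its own cap, so evaluation at $v_R$ is injective on $F_R$ by Lemma \ref{eval}. Hence evaluation at $v$ embeds $F$ in $M$.

\medskip\noindent\emph{Step 3: the case where $K$ is nilpotent.} We use induction on $|K:K_1|$. Since $KQ$ has $p'$-index in $KQE$, the modules in $\cC(KQE)$ are semisimple, and the simple ones have $p'$-dimension. The same holds for $K_1QE$. We may therefore take $Y$ and $Z$ simple. By Lemma \ref{fong}, \eqref{ineq} then says that $(Y:Z)\ge(TY:TZ)$, where we omit the restrictions from the notation.

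Let $K_2/K_1$ be the centre of $\N_K(K_1)/K_1$. If $K_2=K$, then Step 2 applies. Otherwise $K_1<K_2<K$, and $K_2$ is $QE$-invariant. Let $Z_2$ run over the simple modules in $\cC(K_2QE)$. Then $TZ_2$ runs over all simple modules of $\N_{K_2QE}(Q)$. We apply the inductive hypothesis to $K_1\le K_2$ with $E$, and to $K_2\le K$ with $\C_{K_2}(Q)E$. This gives
\[(Y:Z)\ge\sum_{Z_2}(Y:Z_2)(Z_2:Z)\ge\sum_{Z_2}(TY:TZ_2)(TZ_2:TZ)=(TY:TZ).\qedhere\]
\end{proof}

\begin{cor}\label{branch}
Let $G$ have an admissible series and let $P\in\Syl_p(G)$. Suppose that $p=2$, or that the Hall $p'$-subgroups of $G$ are nilpotent, or that all $p$-factors of the series have order at most $p^2$. If $P\le U\le G$, then
\[(\varphi_U:\alpha)\ \ge\ \big((\varphi^\sharp)_{\N_U(P)}:\alpha^\sharp\big)\]
for all $\varphi\in\IBr_{p'}(G)$ and $\alpha\in\IBr_{p'}(U)$.
\end{cor}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Keep the notation of the proof of Proposition \ref{sharp}. Put $K_1=K\cap U$, and let $E$ be a Hall $p'$-subgroup of $\N_U(Q)$. Then $E$ contains $\C_{K_1}(Q)$, and $K_1E$ is a Hall $p'$-subgroup of $U$. By Lemma \ref{fong} and Proposition \ref{key},
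\[(\varphi_U:\alpha)=[\varphi_{K_1E},\alpha_{K_1E}]\ge[(T\varphi)_E,(T\alpha)_E]=\big((T\varphi)_{\N_U(Q)}:T\alpha\big).\]
The hypotheses pass to $H/Q$. The series used for $\N_U(Q)/Q$ in the definition of $\alpha^\sharp$ is the one it inherits from $H/Q$. So the inductive hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The Fong--Reynolds reduction in the proof of Theorem \ref{A} preserves decomposition numbers, and our hypotheses pass to subgroups. We may therefore assume that we are in the situation of Lemma \ref{max}. Now $D$ is a Sylow subgroup, so the $p$-factors of the series are sections of $D$. The result follows from \eqref{dec} and Corollary \ref{branch} with $U=G(\lambda)$.
\end{proof}

\begin{rem}
Suppose that every $p$-chief factor of $G$ has order at most $p^2$, with no condition on $D$. Using an admissible series whose nontrivial $p$-factors are chief factors, we again obtain the inequality of Theorem \ref{B}. The conclusions of Theorem \ref{A} still hold, except that in {\rm(ii)} we must restrict to automorphisms preserving that series.
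\end{rem}

For odd $p$, the bound on $|Q|$ was used only in Lemma \ref{two}. By Step 1 of the proof of Proposition \ref{key}, a positive answer to the following question would give the inequality of Theorem \ref{B} for all $p$-solvable groups. We have not been able to decide it.

\begin{que}\label{que}
Let $p$ be odd, and let a $p'$-group $E$ act on an elementary abelian $p$-group $Q$ of any rank. If $I$ and $J$ are disjoint $E$-stable sets of maximal subgroups of $Q$, does the cap of $V_I\otimes V_J^\vee$ contain a nonzero $E$-fixed vector?
\end{que}

\section{Proof of Theorem \ref{C}}\label{s4}

A weight $(P,\psi)$ belongs to $B$ exactly when $\Br_P(e_B)$ acts as the identity on $\psi$. If $K$ is a normal $p'$-subgroup, we say that $(P,\psi)$ \emph{lies over} $\theta\in\Irr(K)$ if $\theta$ is $P$-invariant and $\psi$ lies over $f_P(\theta)$. The characters $\theta$ with this property form one $\N_G(P)$-orbit. For $G$-invariant $\theta$, the weights over $\theta$ are those that belong to blocks covering $\theta$.

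The recursion below is of the kind used in \cite{Tur14} and \cite{HL}. Since \eqref{nav} requires $P$ to be a Sylow subgroup of $U$, divisibility cannot be checked one step at a time. We carry a suitable subgroup $U$ through the induction instead.

\begin{proof}[Proof of Theorem \ref{C}]
By induction on $|G|$, we construct a block-preserving bijection $w_G$ that commutes with $\cH$ and with group isomorphisms. Whenever $w_G(\varphi)$ is the class of $(P,\psi)$, it will have the following two properties.
\begin{itemize}
\item[(a)] $\rho(\varphi,\psi)$ is an integer congruent to $\pm1$ modulo $p$.
\item[(b)] There is a subgroup $U\ge\OO_{p'}(G)$ with $P\in\Syl_p(U)$ such that $\psi(1)/|\N_G(P):\N_U(P)|$ and $\varphi(1)/|G:U|$ are integers, and the first divides the second.
\end{itemize}
By \eqref{nav}, these imply $\varphi\succeq\psi$.

Let $K=\OO_{p'}(G)$. If $G=K$, we map $\varphi$ to $(1,\varphi)$ and take $U=G$. Otherwise we define $w_G$ on $\IBr(G\mid\theta)$ for each $G$-orbit of characters $\theta\in\Irr(K)$.

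Suppose first that $G_\theta<G$. If $P\le G_\theta$, the stabiliser of $f_P(\theta)$ in $\N_G(P)$ is $\N_{G_\theta}(P)$. By the Clifford correspondence, $(P,\psi)\mapsto(P,\psi^{\N_G(P)})$ induces a bijection from the classes of weights of $G_\theta$ over $\theta$ onto the classes of weights of $G$ that contain a weight over $\theta$. The map $w_{G_\theta}$ preserves blocks, so it matches $\IBr(G_\theta\mid\theta)$ with the former set. We define $w_G$ by inducing on both sides.

Blocks are preserved, because $\Br_P(e_B)e_{f_P(\theta)}=\Br_P(e_{B_\theta})$ for the Fong--Reynolds correspondent $B_\theta$ of $B$. The value of $\rho$ is unchanged, and the same subgroup $U$ satisfies (b).

Now suppose that $\theta$ is $G$-invariant. Choose a $p$-subgroup $Q$ such that $KQ/K$ is generated by the elements of order $p$ in the centre of $\OO_p(G/K)$. Then $Q>1$ is elementary abelian and unique up to conjugacy. Put $H=\N_G(Q)$.

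We claim that if $(P,\psi)$ is a weight over $\theta$, then $P$ contains a conjugate of $Q$. Let $Q_1$ be a Sylow $p$-subgroup of $KQ$ normalised by $P$, and put $L=\N_{KQ}(P)P/P$. This is a normal subgroup of $\N_G(P)/P$, so the irreducible constituents of $\psi_L$ have defect zero. They lie over the invariant character $f_P(\theta)$ of the normal $p$-complement of $L$, so they also have $p'$-degree. Hence $L$ is a $p'$-group, and $\N_{Q_1}(P)\le P$. Thus $P$ is self-normalising in the $p$-group $PQ_1$, and $Q_1\le P$ as claimed.

If $Q\le P$, then $P\cap KQ=Q$ and $\N_G(P)\le H$. Two such weights that are conjugate in $G$ are conjugate in $H$. Since $f_P=f_{P/Q}\circ f_Q$, the classes of weights of $G$ over $\theta$ are thereby identified with the classes of weights of $H/Q$ over $\theta^*$. Define
\[w_G(\varphi)=w_{H/Q}(T\varphi)\qquad\text{for }\varphi\in\IBr(G\mid\theta).\]
By Proposition \ref{T}(i) and (ii), this is a block-preserving bijection that satisfies (a).

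For (b), let $U'/Q$ be a subgroup given by (b) for $T\varphi$. It contains $\C_K(Q)Q/Q$. So $U=KU'$ satisfies $U\cap H=U'$, and therefore
\[P\in\Syl_p(U),\qquad|G:U|=|H:U'|,\qquad\N_U(P)=\N_{U'}(P).\]
As $(T\varphi)(1)$ divides $\varphi(1)$, property (b) holds for $\varphi$.

Finally, the only choices made were that of $\theta$ within its orbit and that of $Q$ within its conjugacy class. By the inductive equivariance and Proposition \ref{T}(iii), the map $w_G$ does not depend on them, and it commutes with $\cH$ and with isomorphisms.
\end{proof}

\end{document}
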